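# Exact law for the higher order transmission resonances of a condensate in the Rosen–Morse potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reflectionless transmission of a Bose–Einstein condensate through the Rosen–Morse potential is studied for supersonic flow described by the Gross–Pitaevskii equation. For every interaction strength outside a discrete set, it is proved that there are infinitely many resonant well depths, and their positions are found with an error that vanishes as the order grows. For weak interaction the entire above-barrier resonance spectrum is determined, with an error bound uniform in the order. The first-order shift of every resonance is a finite sum over the bound states of the well. Its slope with respect to the order is obtained in closed form, and differs from the earlier estimate by a factor that is unbounded at large wave numbers. A supersonic repulsive condensate is shown never to be totally transmitted by a Rosen–Morse barrier.

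## Introduction

Total transmission through a potential well is a standard interference effect of quantum mechanics [1]. It survives in condensates moving faster than sound, as has been shown for rectangular obstacles, where the nonlinear problem is solved by quadratures [2–4]. Less is known for smooth obstacles. For the Rosen–Morse potential the first resonance is known exactly [5,6], and a few further exact states have been found in subsonic flow [7]. The higher orders have been treated by formal perturbation theory, approximate densities and numerical fits [5,6]. Here we derive their positions rigorously.

In units where $\hbar$, the mass and the potential width equal one, the stationary Gross–Pitaevskii equation is

$$-\tfrac12\psi''+(V+g|\psi|^2-\mu)\psi=0,\qquad V=V_0\,\mathrm{sech}^2x. \tag{1}$$

We fix $k=\sqrt{2(\mu-g)}>0$ and vary $g$. A value $V_0\ne0$ is a *resonance* if Eq. (1) has a solution for which $e^{-ikx}\psi$ tends to $1$ at $-\infty$ and to a constant of modulus one at $+\infty$, with derivative tending to zero at both ends. Throughout, we assume

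$$\kappa^2\equiv k^2-g>0 .$$

This covers all attractive condensates, and repulsive ones whose velocity $k$ exceeds the sound speed $\sqrt g$.

For $g=0$ the resonances are

$$V_{Ln}=-\tfrac12n(n+1),\qquad n=1,2,\dots \tag{2}$$

Ishkhanyan, Krainov and Ishkhanyan [6] proposed that the nonlinear shift is linear in the order:

$$V_{NLn}\approx V_{Ln}+\frac{gn}{1+k^2}. \tag{3}$$

In Ref. [5] they expressed the first-order shift as an integral, evaluated it for $n\le3$, and gave a refined fit whose large-$n$ slope is $g(1-\sqrt\pi/12)(1+k^2)^{-1/3}$. We prove the following statements.

**I. Finite nonlinearity.** There is a discrete subset $\mathcal E_k$ of $(-\infty,k^2)$, not containing $0$, such that for $g\notin\mathcal E_k$ there are infinitely many resonances. All sufficiently deep ones form a single sequence,

$$V_{NLn}=\frac18-\frac12\Big(n+\frac12-\delta\Big)^2-\frac{3gS_\infty}{2\pi}\,\frac{\ln n}{n}+O\Big(\frac1n\Big). \tag{4}$$

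The constants $\delta(k,g)$ and $S_\infty(k,g)$ are defined below by scattering on the potential $-\frac12e^{2x}$. If $k\le9/16$, then $\mathcal E_k$ contains no point with $\mu\ge0$.

**II. Weak nonlinearity.** There is $g_*(k)>0$ such that, for $|g|<g_*$, each $V_{Ln}$ continues analytically to exactly one resonance, and there are no other resonances with $V_0\le\mu$. Uniformly in $n\ge1$,

$$V_{NLn}=V_{Ln}+gD_n+O(ng^2), \tag{5}$$

$$D_n=(2n+1)\sum_{m=1}^n\frac{I_{nm}}{k^2+m^2},\qquad I_{nm}=\int_{-\infty}^{\infty}\phi_m^4\,dx, \tag{6}$$

where $\phi_m$ is the normalized bound state of energy $-m^2/2$ in the $n$th linear well.

**III. Exact slope.** We have $D_n/n\to\sigma(k)$ and $\delta=g\sigma(k)+O(g^2)$, where, with $\Phi=\Gamma'/\Gamma$,

$$\sigma(k)=\frac{\coth\pi k}{\pi k}\Big[\operatorname{Re}\Phi\big(\tfrac12+ik\big)-\Phi\big(\tfrac12\big)\Big]. \tag{7}$$

**IV. Barriers.** For $0\le g<k^2$ there is no resonance with $V_0>0$.

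## Density equation and the resonance condition

A reflectionless solution carries the current $k$. Hence $p=|\psi|^2$ is positive, and $\rho=\sqrt p$ obeys

$$\rho''=\rho(1-p)\Big[\frac{k^2(1+p)}{p^2}-2g\Big]+2V\rho . \tag{8}$$

As in Ref. [2], we use the mechanical energy

$$E=\rho'^2+U,\qquad U=(1-p)^2(k^2/p-g),\qquad E'=4V\rho\rho' .$$

There is at most one solution with $(\rho,\rho')\to(1,0)$ at $-\infty$. Indeed, near this point $E$ is comparable to $\rho'^2+(\rho-1)^2$, because $\kappa^2>0$. The inequality $|E'|\le C|V|\sqrt E$ then gives $\rho-1=O(e^{2x})$. The difference $d$ of two such solutions satisfies $d''+4\kappa^2d=O(e^{2x})d$ with $d,d'\to0$, and so vanishes by Gronwall's inequality.

To construct this solution we use the third order equation of Ref. [6],

$$p'''+4(2\mu-2V-3gp)p'-4V'p=0 . \tag{9}$$

It has the first integral $2pp''-p'^2+8(\mu-V-gp)p^2$, and setting this integral equal to $4k^2$ gives Eq. (8). Put $f=\mathrm{sech}^2x$ and $2V_0=\frac14-\nu^2$. The series $p=\sum_{j\ge0}a_jf^j$, with $a_0=1$, solves Eq. (9) if

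$$(j^2+\kappa^2)a_j=\frac{2j-1}{2j}\Big[\big(j-\tfrac12\big)^2-\nu^2\Big]a_{j-1}+\frac{3g}2\sum_{i=1}^{j-1}a_ia_{j-i}. \tag{10}$$

For $(V_0,g)$ in a compact complex set with $\operatorname{Re}\kappa^2>0$, the series for $p-1$ is majorized by the analytic solution $B(f)=O(f)$ of $B=C[f(1+B)+B^2]$. It therefore converges for small $f$ and is analytic in the parameters. Its first integral is $4k^2$, as seen at $x=-\infty$.

For a well, the solution continues up to $x=0$ and satisfies

$$0<p<1,\qquad 1-p<2|V|/\kappa^2\qquad(x\le0). \tag{11}$$

To see this, let $H=E+2V(1-p)$. Then $H'=2V'(1-p)$ and $H(-\infty)=0$. Initially $p<1$, since $a_1<0$, and $H$ is strictly negative as long as this remains true. At a first point with $p=1$ we would have $H=\rho'^2\ge0$, which is impossible. Thus $\rho'^2+U<2|V|(1-p)$. This bounds $\rho'$, keeps $p$ away from zero, and gives Eq. (11).

By uniqueness, a reflectionless density is even. Conversely, if $p'(0)=0$, the even continuation of $p$ gives the reflectionless solution

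$$\psi=\sqrt p\,\exp\Big[ikx+ik\int_{-\infty}^x(p^{-1}-1)\,dx'\Big].$$

The resonance condition is therefore

$$F(\nu,g)\equiv p'(0)=0 . \tag{12}$$

The function $F$ is analytic in $(V_0,g)$ near every real point at which the solution reaches $x=0$.

For $g=0$, Eq. (10) gives, in Pochhammer notation,

$$a_j=\frac{(\frac12)_j(\frac12-\nu)_j(\frac12+\nu)_j}{j!\,(1+ik)_j(1-ik)_j},\qquad j^{3/2}a_j\to\frac{k\cos\pi\nu}{\sqrt\pi\,\sinh\pi k}.$$

For $x<0$ we have $p'=2\sqrt{1-f}\sum ja_jf^j$. Letting $f\to1$, we obtain

$$F(\nu,0)=\frac{2k\cos\pi\nu}{\sinh\pi k}. \tag{13}$$

Statement IV follows. If $V_0>0$ and $g\ge0$, induction in Eq. (10) shows that $a_j$ is at least the positive coefficient of the linear problem with $k$ replaced by $\kappa$. If the solution reaches $x=0$, it is analytic in $f$ on $(0,1)$, so the series converges there by Pringsheim's theorem. Hence

$$F\ge\frac{2\kappa\cos\pi\nu}{\sinh\pi\kappa}>0,$$

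since $\nu$ is either imaginary or in $[0,\frac12)$. The barrier resonance of Ref. [6] requires $g>1+k^2$ and thus belongs to subsonic flow.

## The limit problem for deep wells

For $\nu>\frac12$ we apply the Liouville transformation [8]

$$\xi=2\nu\arctan e^x,\qquad h=\frac{d\xi}{dx}=\nu\sin\frac\xi\nu,\qquad w=h^{1/2}\psi .$$

The centre of the well is at $\xi=\pi\nu/2$. In this section primes denote $d/d\xi$. Equation (1) becomes

$$w''+(1+q)w=0,\qquad q=\frac A{h^2}-\frac{2gr}{h^3},\qquad r=|w|^2=hp,\qquad A=2\mu+\tfrac14 . \tag{14}$$

The *limit problem* is obtained by putting $h=\xi$. It is exactly Eq. (1) with $V=-\frac12e^{2x}$ and $\xi=e^x$. The proof of Eq. (11) applies to it on the whole line.

Write

$$w=c_+e^{i\xi}+c_-e^{-i\xi},\qquad w'=i(c_+e^{i\xi}-c_-e^{-i\xi}),$$

and define $Z=c_+\bar c_-$, $\tilde Z=\bar Z$ and $S=|c_+|^2+|c_-|^2$. Current conservation gives $S^2=k^2+4|Z|^2$. We find $r=S+Ze^{2i\xi}+\tilde Ze^{-2i\xi}$ and

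$$\begin{aligned}
Z'&=iq\big(Z+\tfrac12Se^{-2i\xi}\big),\\
\tilde Z'&=-iq\big(\tilde Z+\tfrac12Se^{2i\xi}\big),\\
S'&=-iq\big(Ze^{2i\xi}-\tilde Ze^{-2i\xi}\big).
\end{aligned} \tag{15}$$

Since $h'=0$ at the centre,

$$F=r'(\pi\nu/2)=2i\big(Ze^{i\pi\nu}-\tilde Ze^{-i\pi\nu}\big)\big|_{\xi=\pi\nu/2}. \tag{16}$$

The three unknowns are polynomials in $r,r',r''$ with analytic coefficients. For complex parameters we continue them analytically, treating $\tilde Z$ as independent of $Z$.

We now prove the main estimate. *Every real $g_0<k^2$ has a complex neighbourhood in which the solution of the limit problem tends, as $\xi\to\infty$, to analytic functions $Z_\infty,\tilde Z_\infty,S_\infty$ of $g$. In this neighbourhood, for $\operatorname{Re}\nu$ large and $|\operatorname{Im}\nu|\le1$, the function $F$ is analytic and satisfies, uniformly,*

$$F=2i\Big[Z_\infty e^{i(\pi\nu-\eta)}-\tilde Z_\infty e^{-i(\pi\nu-\eta)}\Big]+O(|\nu|^{-2}),\qquad \eta=\frac{3gS_\infty\ln\nu}{2\nu^2}. \tag{17}$$

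First we remove the slowly varying phase. Let $\alpha=-(A/\nu)\cot(\xi/\nu)$, or $\alpha=-A/\xi$ in the limit problem. Then $\alpha'=A/h^2$, and $\alpha$ vanishes at the centre. Put

$$Y=(z,\tilde z,S)=(Ze^{-i\alpha},\tilde Ze^{i\alpha},S),\qquad \vartheta=2\xi+\alpha .$$

Equations (15) take the form

$$Y'=h^{-2}M(\vartheta)Y+h^{-3}N(\vartheta,Y). \tag{18}$$

The matrix $M$ contains only the harmonics $e^{\pm i\vartheta}$. The vector $N$ is quadratic in $Y$ and is a trigonometric polynomial in $\vartheta$, with mean

$$N_0(Y)=-3igS\,(z,-\tilde z,0).$$

Next we compare the initial values. Rewrite the series (10) in powers of $h^2=\nu^2f$. The square bracket in the recursion becomes $\nu^{-2}(j-\frac12)^2-1$, and the same majorant applies. The series is thus analytic in $(\nu^{-2},g)$ near $(0,g_0)$, and at $\nu^{-2}=0$ it solves the limit problem. Continue it to $\xi=1$ by Eq. (18). If $Y_\nu$ and $Y_*$ denote the solutions for finite and infinite $\nu$, then

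$$Y_\nu(1)-Y_*(1)=O(|\nu|^{-2}).$$

For $g=g_0$, Eq. (11) gives $q=O(\xi^{-2})$ in the limit problem. By Eqs. (15) and Gronwall's inequality, $Y_*$ is bounded on $[1,\infty)$. On bounded sets, the right-hand side of Eq. (18) and its derivatives in $Y$ and $g$ are $O(\xi^{-2})$, which is integrable. Hence $Y_*$ stays bounded for complex $g$ near $g_0$ and converges uniformly to an analytic limit $Y_\infty=(Z_\infty,\tilde Z_\infty,S_\infty)$. Integrating the oscillating term by parts gives

$$Y_*'=O(\xi^{-2}),\qquad Y_*-Y_\infty=O(\xi^{-2}). \tag{19}$$

On $1\le\xi\le L=\frac\pi2\operatorname{Re}\nu$, the quantity $|h|$ is comparable to $\xi$, and

$$h^{-2}-\xi^{-2}=\nu^{-2}c(\xi/\nu),\qquad h^{-3}-\xi^{-3}=\frac1{2\nu^2\xi}+O\Big(\frac{\xi}{|\nu|^4}\Big),\qquad \alpha+\frac A\xi=O\Big(\frac\xi{|\nu|^2}\Big).$$

Here $c(u)=\sin^{-2}u-u^{-2}$ is analytic for $|u|<\pi$, and the expansions may be differentiated.

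Let $T(\xi)$ be the difference between the right-hand sides of Eq. (18) for finite and infinite $\nu$, both evaluated at $Y_*(\xi)$. The expansions and Eq. (19) give the finite sum

$$T=\frac{N_0(Y_\infty)}{2\nu^2\xi}+T_0+\sum_{l\ne0}T_l\,e^{2il\xi},$$

where

$$T_0=O\big(\xi|\nu|^{-4}+\xi^{-3}|\nu|^{-2}\big),\qquad T_l=O(|\nu|^{-2}),\qquad T_l'=O\big(|\nu|^{-3}+\xi^{-2}|\nu|^{-2}\big).$$

We integrate the terms with $l\neq0$ by parts. As long as $\Delta=Y_\nu-Y_*$ satisfies $|\Delta|\le1$, we obtain

$$\Delta(\xi)=\frac{N_0(Y_\infty)\ln\xi}{2\nu^2}+O(|\nu|^{-2})+O\Big(\int_1^\xi\frac{|\Delta(s)|}{s^2}\,ds\Big). \tag{20}$$

Gronwall's inequality gives $|\Delta|\le C(1+\ln\xi)/|\nu|^2$. The solution therefore exists up to $L$, and the last term in Eq. (20) is itself $O(|\nu|^{-2})$.

On the vertical segment from $L$ to $\pi\nu/2$, the vector $Y_\nu$ changes by $O(|\nu|^{-2})$. Consequently

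$$Y_\nu(\pi\nu/2)=Y_\infty+N_0(Y_\infty)\frac{\ln\nu}{2\nu^2}+O(|\nu|^{-2}).$$

Analyticity follows from the analytic dependence of solutions on parameters. Substitution into Eq. (16) proves Eq. (17).

## Higher order resonances at finite nonlinearity

Comparing Eqs. (13) and (17), we find

$$Z_\infty\big|_{g=0}=-\frac{ik}{2\sinh\pi k}\ne0 .$$

Since $Z_\infty$ is analytic along $(-\infty,k^2)$, its real zeros form a discrete set. This is the set $\mathcal E_k$. For other real $g$ we define $\delta$ by

$$Z_\infty=-i|Z_\infty|e^{i\pi\delta}. \tag{21}$$

On the interval free of $\mathcal E_k$ that contains $g=0$, we choose $\delta$ continuous with $\delta(k,0)=0$. Elsewhere any choice will do, since a different one only relabels the sequence. Equation (17) becomes

$$F=4|Z_\infty|\cos(\pi\nu+\pi\delta-\eta)+O(|\nu|^{-2}).$$

By Rouché's theorem, for large $n$ each disc $|\nu-n-\frac12+\delta|<\frac14$ contains exactly one zero. It is real, because $F$ is real on the real axis. There are no large real zeros outside these discs. Solving for the zero gives

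$$\nu_n=n+\frac12-\delta+\frac{3gS_\infty}{2\pi}\frac{\ln n}{n^2}+O(n^{-2}). \tag{22}$$

With $V_0=\frac18-\frac12\nu^2$, this is Eq. (4). In particular,

$$V_{NLn}-V_{Ln}=\big(n+\tfrac12\big)\delta-\tfrac12\delta^2+o(1),$$

so a linear law holds without any expansion in $g$.

It remains to exclude exceptional values for slow flows. Suppose that $k\le9/16$, $\mu\ge0$ and $Z_\infty=0$. By Eq. (19), $Z$, $S-k$ and $r-k$ are $O(\xi^{-2})$ in the limit problem. Integrating the first of Eqs. (15) from infinity gives

$$Z=-\frac{Ak}{4\xi^2}e^{-2i\xi}+O(\xi^{-3}),\qquad r=k-\frac{Ak}{2\xi^2}+O(\xi^{-3}).$$

Since $A>0$, we have $r<k$ for large $\xi$. Now consider

$$K=\Big(\frac{d\sqrt r}{d\xi}\Big)^2+\frac{(r-k)^2}r+\frac{A(r-k)}{\xi^2}-\frac{g(r^2-k^2)}{\xi^3}.$$

It tends to zero at infinity, and Eq. (14) gives

$$\frac{dK}{d\xi}=\frac{k-r}{\xi^3}\Big[2A-3g\Big(p+\frac k\xi\Big)\Big].$$

The bracket is positive for $\xi\ge1$. This is clear for $g\le0$, and for $g>0$ the bracket exceeds $2A-6g=2\kappa^2+\frac12$. If there were a last point $\xi_0\ge1$ with $r=k$, then $K(\xi_0)\ge0$, and $K$ would increase strictly from there to zero. This is impossible, so $r(1)<k$.

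On the other hand, Eqs. (8) and (11) give $d^2\rho/dx^2\ge-e^{2x}$, and hence $\rho\ge1-\xi^2/4$. Thus $r(1)\ge9/16\ge k$, a contradiction. This completes the proof of statement I.

## All resonances at weak nonlinearity

Combine Eq. (17) at $g_0=0$ with the analyticity of $F$ on compact ranges of $\nu$. For some $0<\tau<\frac14$, the function $F$ is then analytic and bounded when $\nu$ is within distance $2\tau$ of $[\frac12,\infty)$ and $g$ is in a fixed complex disc about zero. By Eq. (13) and Schwarz's lemma,

$$F=\frac{2k\cos\pi\nu}{\sinh\pi k}+O(g)$$

uniformly in this region.

Take $|g|<g_*$, with $g_*$ small and independent of $n$. Rouché's theorem gives exactly one zero $\nu_n(g)$ in each disc $|\nu-n-\frac12|<\tau$, $n\ge0$, and there are no other zeros on the half-line. Each zero is analytic in $g$ and real for real $g$. The zero $\nu_0=\frac12$ is the trivial case $V_0=0$. The remaining barrier heights up to $\mu$ lie in a compact set on which the expression (13) is positive, so they give no zeros if $g_*$ is small enough.

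Cauchy's estimates now yield, uniformly in $n$,

$$\nu_n=n+\frac12-\frac{gD_n}{n+\frac12}+O(g^2), \tag{23}$$

where $D_n$ denotes $dV_{NLn}/dg$ at $g=0$ and $D_n/n$ is bounded. This proves Eq. (5).

To find $D_n$, let $\psi$ and $\psi_L$ be the nonlinear and linear resonant states. Their Wronskian vanishes at both infinities, so

$$(V_{NLn}-V_{Ln})\int f\psi\psi_L\,dx=g\int(1-p)\psi\psi_L\,dx .$$

The bound (11) allows us to divide by $g$ and let $g\to0$ by dominated convergence. With $p_L=|\psi_L|^2$,

$$D_n\int f\psi_L^2\,dx=\int(1-p_L)\psi_L^2\,dx . \tag{24}$$

This is the perturbation formula of Ref. [5]. We now evaluate it for every $n$.

Put $t=\tanh x$. The bound states are

$$\phi_m=\Big[\frac{m\,(n-m)!}{(n+m)!}\Big]^{1/2}P_n^m(t),\qquad \int f\phi_m^2\,dx=\frac{2m}{2n+1}.$$

By Eq. (10), $p_L$ is rational in $k^2$, tends to one as $k\to\infty$, and has at most simple poles at $k^2=-m^2$, $m=1,\dots,n$. Also, $ip_L/2k$ is the diagonal Green function of $-\partial_x^2-n(n+1)f$ at the spectral value $k^2$. Its residues give the classical expansion for reflectionless potentials [9],

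$$1-p_L=\sum_{m=1}^n\frac{2m\,\phi_m^2}{k^2+m^2}. \tag{25}$$

We use the unnormalized linear state

$$\chi=(\partial_x-nt)\cdots(\partial_x-t)e^{ikx}=(1+ik)_n\,\psi_L .$$

It equals $e^{ikx}$ times a polynomial of total degree $n$ in $(k,t)$, and $\chi^2$ is invariant under $(x,k)\to(-x,-k)$. At $k=-im$ it is a nonzero multiple of $\phi_m$. For a polynomial $R(f)$ with $R(0)=0$, define

$$\langle R\rangle=\frac{\sinh\pi k}{\pi k}\int R\chi^2\,dx .$$

We have $\int fe^{2ikx}dx=2\pi k/\sinh\pi k$, and $ft^l$ is a linear combination of derivatives of $f$ of order at most $l$. Therefore $\langle f^j\rangle$ is an even polynomial in $k$ of degree at most $2n+2j-2$.

The meromorphic continuation of $\int R\chi^2dx$ is regular at $k=-im$ and equals the convergent bound-state integral there. Only the range $x>1$ needs checking. In this range,

$$\chi=e^{ikx}\sum_{l\ge0}c_l(k)e^{-2lx},\qquad R\chi^2=\sum_{l\ge1}b_l(k)e^{2(ik-l)x}.$$

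Because $\phi_m$ decays as $e^{-mx}$, we have $c_l(-im)=0$ for $l<m$. Thus $b_l=O((k+im)^2)$ for $l\le m$. Termwise integration produces the denominators $2(l-ik)$, so the terms with $l\le m$ tend to zero as $k\to-im$. The other terms give the convergent integral, as claimed.

It follows that every $\langle R\rangle$ vanishes at $k=\pm im$, and that these zeros of $\langle f\rangle$ are simple. By the degree bound, $\langle f\rangle$ is a nonzero constant times $\prod_m(k^2+m^2)$. In particular, it does not vanish for real $k$. Moreover, $\langle\phi_m^2\rangle/\langle f\rangle$ is a polynomial in $k^2$, whose value at $k^2=-m^2$ is

$$\frac{\int\phi_m^4\,dx}{\int f\phi_m^2\,dx}=\frac{2n+1}{2m}I_{nm}.$$

Equations (24) and (25) now give Eq. (6), up to an added polynomial in $k^2$. That polynomial is zero: since $a_j=O(k^{-2j})$ for $g=0$,

$$D_n=-\sum_{j=1}^na_j\frac{\langle f^j\rangle}{\langle f\rangle}=O(k^{-2}).$$

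This completes the proof of statement II.

The weights $I_{nm}$ are positive rational numbers. Weak repulsion therefore makes every resonant well shallower, and $D_n$ decreases with $k$. The first weights are

$$I_{11}=\tfrac13,\qquad (I_{21},I_{22})=\tfrac1{35}(9,18),\qquad (I_{31},I_{32},I_{33})=\tfrac1{77}(18,30,50).$$

They reproduce the three cases computed in Ref. [5].

## Exact slope of the linear law

Put $t=\cos\theta$ and $d_m^2=\frac{(n-m)!}{(n+m)!}P_n^m(\cos\theta)^2$. Equation (6) reads

$$\frac{D_n}{n+\frac12}=4\int_0^{\pi/2}\sum_{m=1}^n\frac{m^2d_m^4}{k^2+m^2}\,\frac{d\theta}{\sin\theta}. \tag{26}$$

To pass to the limit, we use the Legendre addition theorem,

$$P_n(\cos\gamma)=d_0^2+2\sum_{m=1}^nd_m^2\cos m\omega,\qquad \cos\gamma=\cos^2\theta+\sin^2\theta\cos\omega .$$

Its value and second derivative at $\omega=0$ give

$$\sum_{m\ge1}d_m^2\le\tfrac12,\qquad \sum_{m\ge1}m^2d_m^2=\tfrac14n(n+1)\sin^2\theta .$$

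Bernstein's inequality [10] gives $|P_n(\cos\gamma)|\le(n\sin\gamma)^{-1/2}$, and here $\sin\gamma\ge\sin\theta\,|\sin\omega|$. The Fourier coefficients therefore obey $d_m^2\le C(n\sin\theta)^{-1/2}$.

With $\xi=n\theta$, the sum in Eq. (26) is thus at most $C\min(\xi^2,\xi^{-1/2})$, and its tail $m>m_0$ is at most $C\xi^2/m_0^2$. Also $d\theta/\sin\theta\le\frac\pi2\,d\xi/\xi$. For fixed $m$ and $\xi$, the Mehler–Heine formula [10] gives $d_m^2\to J_m(\xi)^2$. By dominated convergence,

$$\lim_{n\to\infty}\frac{D_n}{n+\frac12}=\sigma(k)=4\sum_{m=1}^\infty\frac{m^2}{k^2+m^2}\int_0^\infty J_m^4\,\frac{d\xi}\xi . \tag{27}$$

The Bessel integrals can be found by telescoping. Put $u=J_m$, $v=J_{m-1}$ and $W=u^2+v^2$. The recurrences $\xi u'=\xi v-mu$ and $\xi v'=-\xi u+(m-1)v$ imply

$$\frac{2m^2u^4-2(m-1)^2v^4}\xi=\frac d{d\xi}\Big[\frac{\xi^2W^2}{4m-2}-\xi uvW-\frac m2u^4-\frac{m-1}2v^4\Big].$$

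The bracket vanishes at zero. At infinity it tends to $2/[\pi^2(2m-1)]$, because $\xi W\to2/\pi$. Hence

$$m^2\int_0^\infty J_m^4\,\frac{d\xi}\xi=\frac{s_m}{\pi^2},\qquad s_m=1+\frac13+\dots+\frac1{2m-1},$$

and

$$\sigma=\frac4{\pi^2}\sum_{m=1}^\infty\frac{s_m}{k^2+m^2}. \tag{28}$$

To sum the series, let

$$G(\zeta)=\tfrac12\big[\Phi(\tfrac12+\zeta)+\Phi(\tfrac12-\zeta)\big]-\Phi(\tfrac12).$$

This function is even, with $G(0)=0$ and $G(m)=2s_m$. Its poles are simple and lie at the half-integers, where $\cot\pi\zeta$ vanishes. The integrals of $\pi G(\zeta)\cot(\pi\zeta)/(\zeta^2+k^2)$ over the circles $|\zeta|=j+\frac14$ tend to zero, since the numerator is $O(\ln j)$ on them. The residues at the integers and at $\pm ik$ therefore give

$$4\sum_{m=1}^\infty\frac{s_m}{k^2+m^2}=\frac{\pi\coth\pi k}k\,G(ik),$$

which is Eq. (7). Finally, letting $n\to\infty$ in Eqs. (22) and (23) gives $\delta=g\sigma+O(g^2)$. This proves statement III.

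The limiting forms of the slope are

$$\sigma(0^+)=\frac{7\zeta(3)}{\pi^2}\approx0.8526,\qquad \sigma(k)=\frac{\ln(4k)+\gamma_E+o(1)}{\pi k}\quad(k\to\infty), \tag{29}$$

where $\zeta(3)$ is the value of the Riemann zeta function and $\gamma_E$ is Euler's constant. The first value identifies the constant that Ref. [5] approximated by $1-\sqrt\pi/12\approx0.8523$. The second shows that neither earlier formula has the correct dependence on $k$ at high order. Equation (3) underestimates the slope by a factor growing as $k\ln k/\pi$, while the fit of Ref. [5] decays too slowly, as $k^{-2/3}$.

## Conclusions

The linear dependence of the nonlinear shift on the resonance order, proposed in Refs. [5,6], has been proved for supersonic flow outside a discrete set of interaction strengths. Its coefficient is the reflection phase $\delta$ of the exponential tail of the well, and Eq. (4) locates the high order resonances with an error $O(1/n)$. For weak interaction we have found all above-barrier resonances, their first-order shifts, and the exact slope (7), which replaces the factor $1/(1+k^2)$ of Eq. (3).

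At finite $g$, the phase $\delta$ is defined by a differential equation that does not involve $n$, and we have no closed form for it. We have excluded exceptional interaction strengths near $g=0$ for every $k$, and in the whole range $-k^2/2\le g<k^2$ for $k\le9/16$. Whether $\mathcal E_k$ is always empty remains open. The dynamical stability of the resonant states has not been considered.
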